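# Factorization of the Nested Hierarchy for sl(n) Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We invert each step of the nested Bethe ansatz for the $sl(n)$ XXX chain in closed form. In the $F$-basis, the matrix of coloured domain wall partition functions is one Izergin determinant times the inverse of a matrix whose entries are products of linear factors and their reciprocals. This gives an explicit transformation which turns the off-shell $sl(n)$ Bethe vector into a single tensor product of $n-1$ $sl(2)$ Bethe vectors. It also gives the determinant of the coloured matrix in every representation of the symmetric group. We further show that in dominant sectors a Bethe vector with admissible parameters is never zero and determines its parameters. The results include homogeneous chains and extend to the XXZ model.

## 1 Introduction

Albert, Boos, Flume and Ruhlig [1] extended the factorizing twist of Maillet and Sanchez de Santos [2] to the rational $sl(n)$ chain and used it to solve the recursion of the nested Bethe ansatz [3]. Their building block is the $sl(2)$ domain wall partition function, that is, the Izergin determinant [4, 5]. An $sl(n)$ amplitude appears in [1] as an $(n-2)$-fold sum over permutations, with $n(n-1)/2$ such determinants in each term.

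The twist was later studied for $U_q(\widehat{sl}_n)$ in [6]. Explicit Bethe vectors are now available for general highest weight modules [7, 8, 9], for the other classical series [10] and for quiver varieties [11]. In these formulae the levels of the hierarchy remain coupled by summations. The levels are known to decouple when all sites have the same colour [12] or when the outgoing colours are summed over [13]. Both cases test only the trivial representation of the symmetric group. Separation of variables also yields factorized wave functions, but for on-shell vectors [14].

Our main result, proposition 4.2, decouples the levels for all $n$, in all weight sectors and off shell. After an explicit transformation, every amplitude is one product of $n-1$ Izergin determinants and linear factors, with no summation. The transformation depends on the Bethe parameters, but each of its steps involves only two adjacent levels and has completely factorized entries.

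A sum formula also leaves open whether the vector is nonzero. This is usually settled on shell, either for generic inhomogeneities [15] or through the norm formula for non-degenerate solutions [16]. We prove it off shell in all dominant sectors, assuming only that no two parameters of one level differ by $\eta$. We also determine how many such vectors are always linearly independent.

Section 2 fixes the notation. Section 3 computes the inverse and the determinant of the coloured domain wall matrix. Section 4 factorizes the Bethe vectors, and section 5 recovers their parameters. Conclusions follow in section 6. The appendices treat the optimality of the bounds and the trigonometric model.

## 2 Basic definitions and notation

Let $V=\mathbb C^n$ have basis $e_1,\dots,e_n$, whose labels we call colours. Let $W$ be the span of $e_1,\dots,e_{n-1}$. With $P$ the permutation operator and $\eta\ne0$, put
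$$
R(u)=u+\eta P,\qquad \check R(u)=\frac{uP+\eta}{u+\eta},\qquad
T(t)=R_{0N}(t-z_N-\eta)\cdots R_{01}(t-z_1-\eta). \tag{1}
$$
We have $\check R(0)=1$ and $\check R(u)\check R(-u)=1$. In lattice terms, a row $t$ and a column $z$ of equal colour meet with weight $t-z$. Different colours pass each other with weight $t-z-\eta$ or are exchanged with weight $\eta$.

For $t=(t_1,\dots,t_p)$ with $p\le N$, one step of the hierarchy is the map $\mathbb B(t|z):W^{\otimes p}\to V^{\otimes N}$,
$$
\mathbb B(t|z)\,e_{\alpha_1}\otimes\dots\otimes e_{\alpha_p}=\eta^{-p}\,T_{n\alpha_1}(t_1)\cdots T_{n\alpha_p}(t_p)\,e_n^{\otimes N}. \tag{2}
$$
The sector $m=(m_1,\dots,m_n)$ consists of the states with $m_\alpha$ sites of colour $\alpha$. Level $k$ carries $p_k=m_1+\dots+m_k$ parameters $t^k$, and we set $t^n=z$. The off-shell Bethe vector of [1, 3], in polynomial normalization, is defined by
$$
\Psi^{(1)}=e_1^{\otimes p_1},\qquad \Psi^{(k+1)}=\mathbb B(t^k|t^{k+1})\,\Psi^{(k)}, \tag{3}
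$$
where the $k$-th step uses $k+1$ colours. The customary Bethe parameters are $t^k_a-(n-k)\eta$.

We write
$$
C(t)=\prod_{a\ne b}(t_a-t_b+\eta)
$$
and call a tuple $t$ *admissible* if $C(t)\neq0$. Repeated entries are allowed, so the homogeneous chain is admissible. Square brackets denote products over all pairs, for example $[t_A-z_B-\eta]=\prod_{a\in A,\,j\in B}(t_a-z_j-\eta)$. The transposition of $i$ and $i+1$ is $s_i$, and $\check R_i$ acts in these two factors.

The following facts are the coloured versions of Korepin's properties [4].

**Proposition 2.1**

(i) The exchange relations are
$$
\mathbb B(t|s_iz)=\check R_i(z_i-z_{i+1})\,\mathbb B(t|z),\qquad
\mathbb B(t|z)=\mathbb B(s_at|z)\,\check R_a(t_a-t_{a+1}).
$$

(ii) Each entry of $\mathbb B$ is a polynomial of degree at most $N-1$ in $t_a$. Its degree in $z_j$ is at most $p$ if site $j$ has colour $n$, and at most $p-1$ otherwise. A last site of colour $n$ contributes exactly the factor $\prod_a(t_a-z_N)$.

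(iii) If $z_N=t_p$, and primes denote omission of the last entry, then
$$
\mathbb B(t|z)=\prod_{j<N}(t_p-z_j-\eta)\prod_{a<p}(t_a-t_p-\eta)\;\mathbb B(t'|z')\otimes 1_W. \tag{4}
$$

(iv) For $i<j$ and any $a$, the map $\mathbb B$ vanishes on the set
$$
z_i=t_a-\eta,\qquad z_j=t_a. \tag{5}
$$

**Proof** Part (i) follows from the Yang–Baxter equation, since $\check R$ fixes $e_n\otimes e_n$ and its dual covector.

Every row contains an exchange vertex, and so does every column whose colour changes. This gives the degrees in (ii). If the last column ends in colour $n$, then all lines leaving it have colour $n$. By colour conservation, its vertices have the weights $t_a-z_N$.

For (iii), note that row $p$ acts first and meets only columns of colour $n$. It cannot reach column $N$ with colour $n$, because $t_p-z_N=0$. It therefore passes the first $N-1$ columns and leaves its colour on the last one. The other rows must end in colour $n$, so they pass the last column without exchange. The resulting weights give (4).

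Eq. (4) implies (iv) for $j=N$ and $a=p$. In general, use (i) to move $z_j$ and $t_a$ to the last places. This does not exchange $z_j$ with $z_i$, so the matrices $\check R$ involved are regular and invertible at a generic point of (5). ∎

As is usual for shuffle algebras, we call a set (5) a *wheel*, for either order of $i\ne j$.

For $N=p$ we write $Z(t|z)$ in place of $\mathbb B(t|z)$. It is an endomorphism of $W^{\otimes p}$, whose entries are the coloured domain wall partition functions. Iterating (4) gives
$$
Z(t|t)=C(t)\cdot 1. \tag{6}
$$
For $n=2$, $Z$ is a polynomial symmetric in $t$ and in $z$, given by Izergin's formula [5]:
$$
K(t|z)=\frac{[t-z]\,[t-z-\eta]}{\prod_{a<b}(t_a-t_b)(z_b-z_a)}\;
\det_{a,j}\frac1{(t_a-z_j)(t_a-z_j-\eta)}. \tag{7}
$$

We next recall the $F$-basis. For $\sigma\in S_N$ let $z^\sigma=(z_{\sigma(1)},\dots,z_{\sigma(N)})$. Define $\check R^\sigma$ by
$$
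\check R^{s_i}(z)=\check R_i(z_i-z_{i+1}),\qquad \check R^{\sigma\tau}(z)=\check R^\tau(z^\sigma)\,\check R^\sigma(z).
$$
A colouring $J=(J_1,\dots,J_n)$ is a partition of the sites with $|J_\alpha|=m_\alpha$. Let $\sigma_J$ list first $J_1$, then $J_2$, and so on, and put $z_J=z^{\sigma_J}$. Let $\langle m|$ be the basis covector dual to $e_1^{\otimes m_1}\otimes\dots\otimes e_n^{\otimes m_n}$. The $F$-matrix of [1] has the rows
$$
\langle J|F(z)=\langle m|\check R^{\sigma_J}(z). \tag{8}
$$
The order inside each $J_\alpha$ does not matter. A reduced word for $\sigma_J$ shows that $F$ has poles only at $z_i-z_j+\eta=0$ with $i<j$. By proposition 3.2 of [1], $F^{-1}$ has poles only at $z_i-z_j\in\{0,\pm\eta\}$. From (8),
$$
\langle J|F(s_iz)\,\check R_i(z_i-z_{i+1})=\langle s_iJ|F(z). \tag{9}
$$
We denote $F$-basis components by $\tilde v_J=\langle J|Fv$. For $v(z)=\mathbb B(t|z)\Phi$ with $\Phi$ independent of $z$, proposition 2.1(i) gives
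$$
\tilde v_J=\langle m|v(z_J). \tag{10}
$$

**Proposition 2.2** Let $g(x_1,\dots,x_N)$ be a polynomial symmetric within consecutive blocks of lengths $m_1,\dots,m_n$. The covector
$$
\langle g|=\sum_J\frac{g(z_J)}{E(z_J)}\,\langle J|F(z),\qquad E(z_J)=\prod_{\alpha<\beta}[z_{J_\alpha}-z_{J_\beta}], \tag{11}
$$
has poles only at $z_i-z_j+\eta=0$ with $i<j$.

**Proof** We must exclude simple poles at $z_i=z_j$. The transposition $(ij)$ is conjugate to some $s_k$, and $\check R(0)=1$. Hence $\check R^{(ij)}(z)=1$ at a generic point of this hyperplane, and there $\langle J|F=\langle (ij)J|F$. The scalar coefficients of these two rows have opposite residues. ∎

The sum (11) is the familiar localization sum for a partial flag variety, cf. [12].

## 3 The coloured domain wall matrix and its inverse

In this section $N=p$ and the $t_a$ are generic. We start with a version of Korepin's uniqueness argument.

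**Proposition 3.1** Let $f(z_1,\dots,z_p)$ be a symmetric polynomial of degree at most $p-1$ in each variable which vanishes on all wheels. Then $f(z)=f(t)\,K(t|z)/C(t)$.

**Proof** The polynomial $K$ has these properties, and $K(t|t)=C(t)$. It is therefore enough to show that $f(t)=0$ implies $f=0$. This is clear for $p=1$.

For $p>1$, the polynomial $f(z',t_a)$ is divisible by $\prod_{j<p}(t_a-z_j-\eta)$. The quotient satisfies the hypotheses for $p-1$ variables and the tuple $t\setminus t_a$, and it vanishes at that tuple. By induction it is zero. So $f$ has $p$ zeros in $z_p$, and $f=0$. ∎

Fix a sector $m=(m_1,\dots,m_{n-1})$ of $W^{\otimes p}$ and put $\tilde Z=F(z)\,Z(t|z)\,F(t)^{-1}$. In the solution of [1], each entry of $\tilde Z$ contains $n-1$ Izergin determinants. For a colouring $L$ of the $t_a$ and a colouring $J$ of the $z_j$, define
$$
Y_{LJ}(t|z)=\prod_{1\le\alpha<\beta\le n-1}
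\frac{[t_{L_\beta}-z_{J_\alpha}]\;[t_{L_\alpha}-z_{J_\beta}-\eta]}
{[t_{L_\beta}-t_{L_\alpha}+\eta]\;[z_{J_\alpha}-z_{J_\beta}]}. \tag{12}
$$

**Proposition 3.2** For every $n$ and every sector,
$$
Y(t|z)\,\tilde Z(t|z)=K(t|z)\cdot 1. \tag{13}
$$

**Proof** Fix $L$ and a vector $\Phi$ in the sector. Put $w(z)=\langle m|Z(t|z)\Phi$ and $\tilde\Phi=F(t)\Phi$. By (10) we have to show that
$$
S(z)=\sum_JY_{LJ}(t|z)\,w(z_J)
$$
equals $K(t|z)\,\tilde\Phi_L$. We check the hypotheses of proposition 3.1.

The function $S$ is symmetric. Its only possible poles are simple poles at $z_i=z_j$, which symmetry excludes. In a variable of colour $\alpha$, the numerator and the denominator of (12) both have degree $p-m_\alpha$. Thus $S$ is a polynomial of degree at most $p-1$ in each variable.

Now let $z_i=t_a-\eta$ and $z_j=t_a$. Let $\gamma$ be the colour of $a$ in $L$, and let $\alpha$ and $\beta$ be the colours of $i$ and $j$ in $J$.

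- If $\alpha>\gamma$, then $Y_{LJ}$ contains the vanishing factor $t_a-z_i-\eta$.
- If $\beta<\gamma$, then $Y_{LJ}$ contains the vanishing factor $t_a-z_j$.
- Otherwise $\alpha\le\beta$. We may then list $z_i$ before $z_j$ in $z_J$, and $w(z_J)=0$ by proposition 2.1(iv).

So $S$ vanishes on every wheel, term by term.

It remains to evaluate $S$ at $z=t$. The factors $[t_{L_\beta}-t_{J_\alpha}]$ vanish unless the colour of every index in $J$ is at least its colour in $L$. The two colourings have the same multiplicities, so this forces $J=L$. Since $Y_{LL}(t|t)=1$, Eq. (6) gives $S(t)=C(t)\tilde\Phi_L$. Proposition 3.1 completes the proof. ∎

The operator $Z$ commutes with $GL(W)$. By Schur–Weyl duality it is a linear combination of permutations, so it preserves every $S_p$-invariant subspace $U\subset W^{\otimes p}$. For $n>p$, every irreducible representation of $S_p$ occurs as such a subspace.

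**Proposition 3.3** Let $p\ge2$, and let $d_\pm$ be the multiplicities of the eigenvalues $\pm1$ of a transposition on $U$. Then
$$
\det{}_U\,Z(t|z)=K(t|z)^{d_+}\prod_{a<b}\big((t_b-t_a+\eta)(z_a-z_b+\eta)\big)^{d_-}. \tag{14}
$$

**Proof** We work with polynomials in $z$ over the field $\mathbb C(t)$. Put
$$
f(z)=\det{}_UZ\Big/\prod_{i<j}(z_i-z_j+\eta)^{d_-}.
$$
Since $\det_U\check R_i(u)=\big((\eta-u)/(\eta+u)\big)^{d_-}$, the exchange relation shows that $f$ is symmetric. Its possible poles all have $i<j$, so by symmetry it has none. Its degree in each variable is at most $(p-1)d_+$. We show in three steps that $K^{d_+}$ divides $f$.

*Every irreducible factor of $f$ divides $K$.* By (13), $KZ^{-1}=F(t)^{-1}YF(z)$. By proposition 2.2, its only denominators are the $z_i-z_j+\eta$ with $i<j$. An irreducible factor of $f$ is therefore one of these or a factor of $K$. If $z_i-z_j+\eta$ divided $f$, then so would $z_j-z_i+\eta$, which would have to divide $K$. By symmetry $C(z)$ would divide $K$, contradicting the degree bound.

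*$K$ is squarefree, and each of its irreducible factors vanishes on some wheel.* Let $A$ be the product of the distinct irreducible factors of $K$ that vanish identically on some wheel. Wheels are irreducible, so $A$ vanishes on all of them. Permutations of $z$ change $A$ at most by a sign. No $z_i-z_j$ vanishes identically on a wheel, so $A$ is symmetric. By proposition 3.1, $A$ is proportional to $K$.

*Each factor of $K$ occurs in $f$ at least $d_+$ times.* By (4), $K$ vanishes to order exactly one along a wheel. Hence exactly one irreducible factor of $K$ vanishes there, and it does so to order one. On a wheel with $i<j$ all entries of $Z$ vanish, so $\det_UZ$ vanishes to order at least $d_++d_-$. The denominator of $f$ vanishes to order $d_-$. Thus $f$ vanishes to order at least $d_+$ on this wheel, and by symmetry on every wheel. The first two steps now give the claim.

By (4) and induction, $K$ has degree exactly $p-1$ in each $z_j$. So $f/K^{d_+}$ does not depend on $z$. Evaluating it at $z=t$ with (6) gives (14). ∎

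For example, when $p=2$ the definition (2) gives
$$
Z=(t_2-z_2)\big((t_1-z_1-\eta)P+\eta\big)+(t_2-z_1-\eta)(t_1-z_2-\eta).
$$
This equals $K$ for $P=1$ and $(t_2-t_1+\eta)(z_1-z_2+\eta)$ for $P=-1$.

*Remark:* Izergin's formula corresponds to the trivial representation in (14). In the Gaudin limit $\eta\to0$, with $M_{aj}=1/(t_a-z_j)$, Eq. (14) becomes
$$
\det{}_U\Big(\sum_{\sigma\in S_p}\prod_aM_{a\sigma(a)}\;\sigma\Big)=(\operatorname{per}M)^{d_+}(\det M)^{d_-}.
$$
Eq. (13) was suggested by Borchardt's identity [17] for the product $\operatorname{per}M\,\det M$.

## 4 Factorization of the Bethe wave vectors

Let now $N\ge p$. Denote by $\psi(t|z)\in(\mathbb C^2)^{\otimes N}$ the $sl(2)$ Bethe vector. Its components are labelled by the $p$-element sets $I$ of reversed sites, with complement $\bar I$. By (10) and proposition 2.1(ii),
$$
\tilde\psi_I(t|z)=K(t|z_I)\,[t-z_{\bar I}]. \tag{15}
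$$
For a colouring $J$ of the $N$ sites with $|J_n|=N-p$, write $J'=(J_1,\dots,J_{n-1})$. Define the square matrix $G$ and the operator $\mathcal G$ by
$$
G_{(I,L),J}=\delta_{J_n,\bar I}\;Y_{LJ'}(t|z_I),\qquad
\mathcal G(t|z)=\big(F(z)\otimes F(t)\big)^{-1}\,G\,F(z). \tag{16}
$$
From left to right, the three $F$-matrices have $2$, $n-1$ and $n$ colours. Thus $\mathcal G$ maps the given sector of $V^{\otimes N}$ into $(\mathbb C^2)^{\otimes N}\otimes W^{\otimes p}$. By (13), $G$ is invertible for generic parameters.

**Proposition 4.1** The operator $\mathcal G(t|z)$ is regular whenever $t$ and $z$ are admissible. For all $\Phi\in W^{\otimes p}$,
$$
\mathcal G(t|z)\,\mathbb B(t|z)\,\Phi=\psi(t|z)\otimes\Phi. \tag{17}
$$

**Proof** By (10) and proposition 2.1(ii), the rows of $F(z)\,\mathbb B\,F(t)^{-1}$ with $J_n=\bar I$ form the block $[t-z_{\bar I}]\,\tilde Z(t|z_I)$. Eqs. (13) and (15) then give (17) for generic parameters.

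To prove regularity, let $\mathcal G_I$ be the components of $\mathcal G$ in the standard basis of $(\mathbb C^2)^{\otimes N}$. For $I_0=\{1,\dots,p\}$, the corresponding row (8) of the two-colour $F$-matrix is itself a standard basis covector. Hence
$$
\mathcal G_{I_0}=(KZ^{-1})(t|z_1,\dots,z_p)\otimes\langle n|^{\otimes(N-p)}.
$$
By (13) and proposition 2.2, the only poles of $KZ^{-1}$ that could meet the admissible set lie at $t_a=t_b$. They are absent, because (6) shows that $\det Z$ is not divisible by $t_a-t_b$.

The matrix $G$ is unchanged by a simultaneous relabelling of the sites and the $z_j$. With $u=z_i-z_{i+1}$, Eq. (9) therefore gives
$$
\mathcal G(t|s_iz)\,\check R_i(u)=\big(\check R_i(u)\otimes1\big)\,\mathcal G(t|z).
$$
In components this reads
$$
\mathcal G_{s_iI}(t|z)=\frac{\mathcal G_I(t|s_iz)\,(uP_{i,i+1}+\eta)-\eta\,\mathcal G_I(t|z)}{u}. \tag{18}
$$
The numerator vanishes at $u=0$. So $\mathcal G_{s_iI}$ is regular on the admissible set if $\mathcal G_I$ is. Every $I$ can be reached from $I_0$ in this way, and (17) extends by continuity. ∎

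It follows that, for admissible $t$ and $z$, the map $\mathbb B(t|z)$ is injective if and only if $\psi(t|z)\neq0$. Sufficiency is (17). Necessity holds because $\mathbb B\,e_1^{\otimes p}$ is a copy of $\psi$. The criterion does not depend on $n$.

Write $\mathcal G_k=\mathcal G(t^k|t^{k+1})$ for the operator (16) with $k+1$ colours, acting on the last tensor factor.

**Proposition 4.2** Let $t^1,\dots,t^{n-1}$ and $z$ be admissible. In every sector,
$$
\mathcal G_2\,\mathcal G_3\cdots\mathcal G_{n-1}\,\Psi^{(n)}
=\psi(t^{n-1}|z)\otimes\psi(t^{n-2}|t^{n-1})\otimes\dots\otimes\psi(t^1|t^2). \tag{19}
$$
When the entries of each tuple are distinct, the $F$-basis components of this vector are
$$
\prod_{k=1}^{n-1}K\big(t^k\,\big|\,t^{k+1}_{I_k}\big)\,\big[t^k-t^{k+1}_{\bar I_k}\big],\qquad I_k\subset\{1,\dots,p_{k+1}\},\quad |I_k|=p_k. \tag{20}
$$

**Proof** Apply (17) to the recursion (3) for $k=n-1,\dots,2$, and use $\Psi^{(2)}=\psi(t^1|t^2)$. The components follow from (15). ∎

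For $sl(3)$, with $s=t^1$ and $t=t^2$, the statement is
$$
\sum_{J_1\sqcup J_2=I}
\frac{[t_{L_2}-z_{J_1}]\,[t_{L_1}-z_{J_2}-\eta]}{[t_{L_2}-t_{L_1}+\eta]\,[z_{J_1}-z_{J_2}]}\;
\tilde\Psi^{(3)}_{(J_1,J_2,\bar I)}
=K(t|z_I)\,K(s|t_{L_1})\,[t-z_{\bar I}]\,[s-t_{L_2}].
$$

## 5 Recovering the Bethe parameters

We now turn to covectors which do not depend on the Bethe parameters but still give products. Let $g(x^1,\dots,x^{n-1})$ be a polynomial in groups $x^k$ of $p_k$ variables. Assume that it is symmetric in each group and has degree at most $d_k\ge0$ in each variable of $x^k$. We insert it in (11) by setting $x^k=(x_1,\dots,x_{p_k})$.

**Proposition 5.1** Suppose that
$$
d_\alpha+\dots+d_{\beta-1}\le m_\beta-m_\alpha+1\qquad\text{for all }1\le\alpha<\beta\le n. \tag{21}
$$
Then, for admissible $z$ and arbitrary Bethe parameters,
$$
\langle g|\Psi^{(n)}=g(t^1,\dots,t^{n-1})\prod_{k=1}^{n-1}C(t^k). \tag{22}
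$$

**Proof** Put $t=t^{n-1}$, $p=N-m_n$ and $w(z)=\langle m|\mathbb B(t|z)\Psi^{(n-1)}$. By (10), the left side of (22) is
$$
\sum_Jg(z_J)\,w(z_J)/E(z_J).
$$
This is symmetric in $z$ with at most simple poles at $z_i=z_j$, so it is a polynomial.

Consider the growth of one term in one variable. In a variable of colour $n$, $g$ is constant, $w$ has degree at most $p$ and $E$ has degree $p$. In a variable of colour $\alpha<n$, condition (21) bounds the degree of the term by
$$
(m_n-m_\alpha+1)+(p-1)-(N-m_\alpha)=0.
$$
The sum is therefore independent of $z$.

We evaluate it for generic $t$ at $z_j=t_j$ for $j\le p$, keeping the other $z_j$ generic. The factor $[t-z_{J_n}]$ in $w(z_J)$ removes all terms except those with $J_n=\{p+1,\dots,N\}$. For these terms $L=J'$ is a colouring of $t$, and (6) gives
$$
w(z_J)=[t-z_{J_n}]\,C(t)\,\tilde\Psi^{(n-1)}_L,\qquad E(z_J)=[t-z_{J_n}]\,E(t_L).
$$
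Thus $\langle g|\Psi^{(n)}=C(t)\,\langle g'|\Psi^{(n-1)}$ with $g'=g(x^1,\dots,x^{n-2},t)$. The polynomial $g'$ satisfies (21) for $n-1$ colours, and the case $n=1$ is trivial. This proves (22) for generic parameters. Proposition 2.2 extends it to all admissible $z$. ∎

*Remark:* The mechanism behind (22) has precedents. It resembles Okounkov's large framing vanishing [18] and the rigidity argument of [11]. The product for $g=1$ is modelled on level one current correlators [19], whose quantized conformal blocks are studied in [20]. What we need here is the explicit range (21) and the regularity at coinciding $z_j$.

Put $\delta=\min_{\alpha<\beta}(m_\beta-m_\alpha)$. Since the reference state has colour $n$, the dominant sectors are those with $\delta\ge0$. We identify parameter sets that differ only by permutations within the levels.

**Proposition 5.2** Let $z$ be admissible, and consider Bethe parameters that are admissible on each level.

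(i) If $\delta\ge-1$, then $\Psi^{(n)}\ne0$.

(ii) If $\delta\geq0$, the line spanned by $\Psi^{(n)}$ determines all Baxter polynomials. Explicitly,
$$
Q_k(u):=\prod_a(u-t^k_a)=\frac{\langle g_{k,u}|\Psi^{(n)}}{\langle g_0|\Psi^{(n)}},\qquad g_{k,u}=\prod_a(u-x^k_a),\quad g_0=1. \tag{23}
$$

(iii) If $\delta\ge-1$, the Bethe vectors of any $\delta+2$ distinct parameter sets are linearly independent.

**Proof** Parts (i) and (ii) are (22) for $g_0$ and $g_{k,u}$.

For (iii), single out one parameter set $t$. For each of the other $\delta+1$ sets $\hat t$, choose $k$ and $u$ with $g_{k,u}(t)\ne g_{k,u}(\hat t)$. Let $g$ be the product of the corresponding polynomials $g_{k,u}-g_{k,u}(\hat t)$. Then $\sum_kd_k\le\delta+1$, so (21) holds. By (22), $\langle g|$ annihilates the other vectors but not the chosen one. ∎

Appendix A shows that $\delta+2$ cannot be increased. Every sector becomes dominant after a relabelling of the colours. With that ordering, part (i) shows that every admissible solution of the Bethe equations gives a nonzero vector. This holds for any diagonal twist, for the homogeneous chain, and for degenerate solutions.

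## 6 Conclusions

The inverse of a nesting step is simpler than the step itself. It needs only one Izergin determinant per block, whatever the rank. The summations of [1] are removed by the matrices (12), which leaves the tensor product (19).

Eq. (19) is not a single-determinant formula for amplitudes in a fixed basis, since the $\mathcal G_k$ depend on the Bethe parameters. Our proofs also use vector representations at the sites. Finally, we have not decided whether admissible zeros exist in those non-dominant sectors where $\delta\le-2$ but $m_{k+1}-m_k\ge-1$ for all $k$.

## Appendix A

We show here that the bounds in proposition 5.2 are optimal. We may assume $m_1\ge1$, since otherwise colour 1 can be dropped. The construction uses the discrete Wronskian known from the second solution of Baxter's equation [21].

*For each $k$ there are an admissible $z$ and infinitely many admissible parameter sets whose Bethe vectors span a space of dimension at most $\max(m_{k+1}-m_k+2,\,0)$.*

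Put $p=p_k$ and $M=p_{k+1}+p_{k-1}$, with $p_0=0$. We vary only $t^k$. It suffices to consider $\Psi^{(k+1)}$, since the later steps of (3) do not involve $t^k$.

By proposition 2.1, $\Psi^{(k+1)}$ is symmetric in $t^k$ and has degree at most $M-1$ in each $t^k_a$. It is thus a polynomial of total degree at most $M-1$ in the coefficients of $Q_k$. It vanishes when $t^k$ contains both $y$ and $y+\eta$ in either of two cases:

- $y\in t^{k+1}$, by (4) and the exchange relations;
- $y+\eta\in t^{k-1}$, by proposition 2.1(iv) applied to $\mathbb B(t^{k-1}|t^k)$.

Take a pencil $Q_k=Q+s\hat Q$, with $Q$ monic of degree $p$ and $\deg\hat Q=p-1$. The polynomial $Q(u)\hat Q(u+\eta)-Q(u+\eta)\hat Q(u)$ has $2p-2$ roots $y$. At $s_y=-Q(y)/\hat Q(y)$, the polynomial $Q_k$ vanishes at both $y$ and $y+\eta$.

We can choose the pencil so that the roots of $Q$ are admissible, the $y$ are admissible, and the $s_y$ are finite and distinct. Indeed, as $\eta\to0$ the $y$ and $-s_y$ tend to the critical points and critical values of $Q/\hat Q$, which are distinct for a generic rational function. Any $\eta\neq0$ is then reached by rescaling $u$.

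Select $r=\min(M,2p-2)$ of the roots. For each, either put $y$ into $t^{k+1}$ or put $y+\eta$ into $t^{k-1}$. Choose all remaining parameters outside level $k$ generically. Then $\Psi^{(k+1)}$ is a polynomial in $s$ of degree at most $M-1$ with $r$ distinct zeros. Its values span a space of dimension at most
$$
M-r=\max(m_{k+1}-m_k+2,\,0).
$$
All but finitely many values of $s$ give admissible parameters, which proves the statement.

If $\delta\ge-1$, the minimum defining $\delta$ is attained by adjacent colours. So, for suitable admissible $z$, there are $\delta+3$ distinct admissible parameter sets with dependent Bethe vectors. If $m_{k+1}-m_k\le-2$ for some $k$, there are admissible parameters at which the Bethe vector vanishes.

## Appendix B

We extend sections 2–5 to the XXZ model with $q\ne0,\pm1$. We use the $U_q(\widehat{sl}_n)$ matrix in its stochastic normalization [22]:
$$
\check R(x,y)\,e_\alpha\otimes e_\beta=e_\alpha\otimes e_\beta+\theta_{\alpha\beta}\,\frac{x-y}{qx-y}\,(e_\beta\otimes e_\alpha-e_\alpha\otimes e_\beta). \tag{24}
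$$
Here $\theta_{\alpha\beta}=1$ for $\alpha\le\beta$ and $\theta_{\alpha\beta}=q$ for $\alpha>\beta$. This matrix replaces $\check R(x-y)$. It satisfies the Yang–Baxter equation, unitarity and $\check R(x,x)=1$. Its eigenvalues are $1$ and $(qy-x)/(qx-y)$.

The monodromy matrix is built from the factors $(t-z_j)P\check R(t/q,z_j)$. A row of colour $\alpha$ and a column of colour $\beta$ meet with weight $t-z$ if $\alpha=\beta$. Otherwise the weights are:

| | passing | exchange |
|---|---|---|
| $\alpha<\beta$ | $q^{-1}(t-qz)$ | $(1-q^{-1})\,t$ |
| $\alpha>\beta$ | $t-qz$ | $(q-1)\,z$ |

In (2), replace $\eta^{-p}$ by $q^{p(p-1)/2}\prod_a\big((1-q^{-1})t_a\big)^{-1}$. In the other linear factors, make the substitutions
$$
x-y-\eta\ \to\ x-qy,\qquad x-y+\eta\ \to\ qx-y. \tag{25}
$$
In particular $C(t)=\prod_{a\ne b}(qt_a-t_b)$, and a wheel is the set $z_i=t_a/q$, $z_j=t_a$.

Every row contains an exchange with $\alpha<\beta$, and so does every column ending in a colour below $n$. The weight of this exchange is proportional to $t$ and independent of $z$. Hence $\mathbb B$ is again a polynomial with the degrees of proposition 2.1(ii). The configuration used for (4) is unchanged and gives (4) with the extra constant $q^{p-N}$. Thus (6) and proposition 2.1(iv) hold as before. The matrix (8) is triangular, and its diagonal entries are products of factors $\theta_{\alpha\beta}(z_i-z_j)/(qz_i-z_j)$. This locates the poles of $F^{-1}$.

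The proofs of propositions 2.2, 3.1, 3.2, 5.1 and 5.2 use only these facts, and they apply with the substitutions (25).

The proof of proposition 3.3 applies when $U$ is a weight sector, with $d_+$ and $d_-$ the multiplicities of the two eigenvalues of (24) on $U$. The condition $q\ne\pm1$ ensures that $z_i-z_j$, $qz_i-z_j$ and $qz_j-z_i$ are pairwise non-proportional, as that proof requires.

Finally, (18) becomes
$$
\mathcal G_{s_iI}(t|z)=\frac{\mathcal G_I(t|s_iz)\,\check R_i(z_i,z_{i+1})-(1-\theta'\rho)\,\mathcal G_I(t|z)}{\theta\rho},\qquad \rho=\frac{z_i-z_{i+1}}{qz_i-z_{i+1}},
$$
where $s_iI\ne I$ and $\{\theta,\theta'\}=\{1,q\}$. The numerator again vanishes at $z_i=z_{i+1}$. Propositions 4.1 and 4.2 therefore hold as well.
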